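\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}

\title{Maximal independent sets, maximal matchings and the absence of first-order phase transitions in random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drmota, Ramos, Requil\'e and Ru\'e asked for a study of maximal independent sets and maximal matchings of planar graphs in the quenched model, where the graph is drawn uniformly first.
We prove that in almost every planar graph on $n$ vertices, almost all maximal independent sets have size $(\mu+o(1))n$ for a constant $\mu$, and that the number of those of a prescribed size is governed by a strictly concave entropy function.
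The same holds for maximal matchings.
The method applies to every finite spin system with positive weights.
On a random planar graph no such system has latent heat, and phases can coexist only if the system has indistinguishable spins, has two proportional rows in its interaction matrix, or is a product of smaller systems.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple, and $|G|$ is the number of vertices of $G$.
An independent set or a matching is \emph{maximal} if no other one contains it.
We write $I(G)$ for the family of maximal independent sets of $G$, and $R_n$ for a uniformly random planar graph on $\{1,\dots,n\}$.
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

There are two natural ways to choose a graph $G$ together with a set $J\in I(G)$.
In the \emph{annealed} model the pair $(J,G)$ is uniform.
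Meir and Moon~\cite{MM} studied this model for trees.
Drmota, Ramos, Requil\'e and Ru\'e~\cite{DRRR} obtained asymptotic counts and central limit theorems for trees, cacti and series--parallel graphs, also for maximal matchings.
The annealed model favours graphs with many maximal independent sets, so it need not describe a typical graph.
In the \emph{quenched} model $G$ is uniform, and $J$ is then uniform in $I(G)$.
This model is left open in~\cite[Section~6]{DRRR}, where planar graphs are singled out as a challenge.
Our first result is a law of large numbers for the quenched model on planar graphs.

\begin{theorem}\label{thm:size}
There are constants $\alpha>1$ and $\mu>0$ such that $|I(R_n)|^{1/n}\to\alpha$ in probability and the following holds.
For every $\varepsilon>0$ there is $c>0$ such that, w.h.p., all but a proportion $e^{-cn}$ of the maximal independent sets of $R_n$ have size between $(\mu-\varepsilon)n$ and $(\mu+\varepsilon)n$.
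The same statement, with other constants, holds for maximal matchings.
\end{theorem}

The second result describes the whole size distribution on the exponential scale.

\begin{theorem}\label{thm:profile}
There are constants $\mu_-<\mu<\mu_+$ and a strictly concave function $s:(\mu_-,\mu_+)\to(0,\infty)$ with the following properties.
The smallest and the largest size of a maximal independent set of $R_n$, divided by $n$, converge in probability to $\mu_-$ and $\mu_+$.
If $k_n$ are integers with $k_n/n\to z\in(\mu_-,\mu_+)$, then
\[
\frac1n\log\big|\{J\in I(R_n):|J|=k_n\}\big|\longrightarrow s(z)\qquad\text{in probability.}
\]
The same statement holds for maximal matchings.
\end{theorem}

The existence of $\alpha$, and more generally of the \emph{pressure}
\[
P(t)=\lim_{n\to\infty}\frac1n\log\sum_{J\in I(R_n)}e^{t|J|},
\]
follows quickly from Stufler's local limit theorem~\cite{St} and known results on hyperfinite graphs~\cite{El,NS}.
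The difficulty is to prove that the convex function $P$ is differentiable at every point, and in particular at $t=0$.
A corner of the pressure is called a \emph{first-order phase transition}.
Planarity and local convergence do not exclude such transitions: on the square grid, the Potts model with many colours has one~\cite{KS}.

We show that on $R_n$ their absence is a general phenomenon.
A \emph{spin system} $(A,w)$ consists of a finite set $Q$, a symmetric matrix $A\in(0,\infty)^{Q\times Q}$ and a vector $w\in(0,\infty)^Q$.
Its partition function is
\[
Z_{A,w}(G)=\sum_{\sigma:V(G)\to Q}\ \prod_{v\in V(G)}w(\sigma_v)\prod_{uv\in E(G)}A(\sigma_u,\sigma_v),
\]
and its \emph{Gibbs measure} chooses $\sigma$ proportionally to its term in this sum.
Logarithms, exponentials and powers of vectors and matrices are always taken entrywise.
The limit in probability $P(A,w)=\lim n^{-1}\log Z_{A,w}(R_n)$ exists and is convex in $(\log A,\log w)$.
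The next theorem says that there is no latent heat.

\begin{theorem}\label{thm:heat}
For every spin system, $\beta\mapsto P(A^\beta,w)$ is continuously differentiable on $(0,\infty)$.
If no two rows of $A$ are proportional, then so is $\beta\mapsto P(A^\beta,w^\beta)$.
\end{theorem}

Apart from three kinds of exceptions, the pressure is differentiable in all parameters at once.

\begin{theorem}\label{thm:coex}
Let $(A,w)$ be a spin system such that:
\begin{itemize}
\item[(H1)] no two rows of $A$ are proportional;
\item[(H2)] for all distinct $a,b\in Q$ there is a connected planar graph with a vertex $v$ whose Gibbs measure satisfies $\mathbb P(\sigma_v=a)/w(a)\ne\mathbb P(\sigma_v=b)/w(b)$;
\item[(H3)] there is no identification $Q=Q_1\times Q_2$, with $|Q_1|,|Q_2|\ge2$, under which $A=A_1\otimes A_2$ and $w=w_1\otimes w_2$ for spin systems $(A_i,w_i)$.
\end{itemize}
Then $P$ is differentiable at $(A,w)$.
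Consequently, under the Gibbs measure on $R_n$, the number of vertices with a given spin and the number of edges with a given pair of spins are concentrated around constant multiples of $n$, in the sense of Theorem~\ref{thm:size}.
\end{theorem}

Condition (H2) rules out symmetries.
It holds as soon as the numbers $\sum_bA(a,b)w(b)$, $a\in Q$, are distinct.
Condition (H3) is automatic when $|Q|$ is prime.
In particular, all first-order transitions on random planar graphs lie in an explicit proper algebraic subset of the parameter space.

The underlying mechanism was predicted by Imry and Ma~\cite{IM} and established by Aizenman and Wehr~\cite{AW}: on $\mathbb Z^2$, an independent random field removes any jump in the density of the observable to which it is coupled.
Dario, Harel and Peled~\cite{DHP} gave quantitative versions for Gaussian fields, and the hard-core model on a diluted square grid is treated in~\cite{ACHP}.
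Simulations of the $10$-state Potts model on random planar cubic maps indicated that random geometry alone has a similar effect~\cite{BJJ,JJ}.

We take from~\cite{AW} the idea of playing a boundary estimate against Gaussian fluctuations.
Our setting has no lattice and no random field, so three further steps are needed.
We find independent Poisson variables inside a uniform planar graph, namely the numbers of copies of a gadget attached at different places.
We replace translation invariance by a variance increment along nested separators.
Finally, we determine which observables the gadgets detect.
This last step is algebraic.
It is close in spirit to work on the complexity of planar homomorphism counting, where planar gadgets, entrywise logarithms and tensor products also appear~\cite{CMY,CT,LM}, although we do not use those results.
Spins that no planar gadget distinguishes are related to quantum automorphisms, see~\cite{MR,CMY}.

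\paragraph{Structure of the paper.}
Section~\ref{sec:prel} collects the results that we use and constructs the pressure.
Section~\ref{sec:gadgets} isolates the independent variables.
Section~\ref{sec:analysis} contains the main estimate and a criterion for differentiability.
The four theorems are proved in Section~\ref{sec:appl}, and Section~\ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prel}

\subsection{Random planar graphs}

We use the following known facts.
\begin{itemize}
\item[(P1)] The number of labelled planar graphs is $g_n\sim g\,n^{-7/2}\rho^{-n}n!$, for constants $g,\rho>0$~\cite{GN}.
\item[(P2)] The number of vertices outside the largest component of $R_n$ is bounded in probability~\cite{McD}.
\item[(P3)] For every $r$, the empirical distribution of the rooted balls of radius $r$ in $R_n$ converges in probability to a deterministic probability distribution. This is \cite[Theorem~1.1]{St} for connected planar graphs. It passes to $R_n$ by (P2), because the largest component is uniform given its vertex set.
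\item[(P4)] For every connected rooted planar graph $T$ there is $c>0$ such that w.h.p.\ $R_n$ has at least $cn$ \emph{pendant copies} of $T$~\cite{MSW}. These are induced copies joined to the rest of the graph by exactly one edge, which is incident with the root.
\end{itemize}
We also need moments of the degrees, which we bound by splitting vertices as in~\cite{McDR}.

\begin{lemma}\label{lem:deg}
For every fixed $k$ we have $\E\sum_{v\in V(R_n)}(\deg v)^k=O(n)$.
\end{lemma}

\begin{proof}
Let $k\ge2$, and fix an embedding of each planar graph on $n$ vertices.
Choose a graph, a vertex $v$ and $k$ corners at $v$.
The corners cut the edges at $v$ into $k$ intervals.
For each interval create a new neighbour of $v$, and move the edges of the interval from $v$ to it.
Give the new vertices distinct labels in $\{1,\dots,n+k\}$, and relabel the old vertices preserving their order.
The result is a planar graph with a marked vertex $v$.
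It determines all the choices, since the new vertices are the neighbours of $v$.
Hence
\[
\frac{(n+k)!}{n!}\,g_n\,\E\sum_v\binom{\deg v}{k}\le(n+k)\,g_{n+k},
\]
and (P1) gives the claim.
\end{proof}

\subsection{Stable parameters and pressure}

A real isomorphism invariant $f$ of planar graphs is \emph{$L$-stable} if it is additive over disjoint unions and
\[
|f(G)-f(G-v)|\le L(1+\deg_Gv)\qquad\text{for all }v\in V(G).
\]

\begin{lemma}\label{lem:limit}
If $f$ is $L$-stable, then $f(R_n)/n$ converges to a constant in probability and in mean.
\end{lemma}

\begin{proof}
Since $|f(G)|\le7L|G|$, it suffices to prove convergence in probability.
Let $G^{(d)}$ be obtained from $G$ by deleting the edges with an end of degree greater than $d$.
Removing those ends from $G$ and from $G^{(d)}$ gives the same graph, so Lemma~\ref{lem:deg} yields $\E|f(R_n)-f(R_n^{(d)})|=O(n/d)$.
It is therefore enough to treat $R_n^{(d)}$ for fixed $d$.
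Its ball distributions converge in probability by (P3).

The theorem of Newman and Sohler~\cite{NS} (see also~\cite{El}), applied to planar graphs, states the following.
For all $d$ and $\varepsilon$ there are $r$ and $\eta>0$ such that two planar graphs of maximum degree at most $d$, with the same sufficiently large order $m$ and with $r$-ball distributions at distance at most $\eta$, can be made isomorphic by changing at most $\varepsilon m$ edges.
Apply this to $|G'|$ disjoint copies of $G$ and $|G|$ disjoint copies of $G'$, and delete the ends of the changed edges.
We obtain
\[
\left|\frac{f(G)}{|G|}-\frac{f(G')}{|G'|}\right|\le4L(d+1)\varepsilon
\]
for all large planar $G,G'$ of maximum degree at most $d$ whose $r$-ball distributions are within $\eta$.
This proves the lemma.
\end{proof}

A \emph{regular model} is a function $F(G,t)=\log\sum_\sigma W(\sigma)e^{tX(\sigma)}$, the sum being over a finite set of configurations on $G$ with positive weights, with two properties.
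First, $|X|=O(|G|)$.
Second, $F(\cdot,t)$ is $L$-stable, with $L$ bounded for $t$ in compact sets.
We write $\mathbb P_{G,t}$ for the probability measure proportional to $We^{tX}$, and $P(t)=\lim F(R_n,t)/n$ for the pressure, which is convex.

Markov's inequality gives $\mathbb P_{G,t}(X\ge y)\le\exp(F(G,t+h)-F(G,t)-hy)$ for $h>0$, and there is a similar bound for the lower tail.
Hence, if $P$ is differentiable at $t$, then for every $\varepsilon>0$ there is $c>0$ such that
\begin{equation}\label{eq:conc}
\mathbb P_{R_n,t}\big(|X-P'(t)n|\ge\varepsilon n\big)\le e^{-cn}\qquad\text{w.h.p.}
\end{equation}

\subsection{Separators}

A planar graph with non-negative vertex weights and vertex costs has a set of vertices of total cost $O\big((\sum_v\mathrm{cost}(v)^2)^{1/2}\big)$ whose removal leaves no component with more than two thirds of the total weight~\cite{Dj}.
We need the iterated form of this theorem (see also~\cite{ADGM}).

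\begin{lemma}\label{lem:sep}
Let $H$ be a planar graph with positive vertex weights $u(v)$ of total $W$, and let $m>0$.
There is $S\subseteq V(H)$ such that every component of $H-S$ has weight at most $m$ and $\sum_{v\in S}\sqrt{u(v)}=O(W/\sqrt m)$, with an absolute constant.
\end{lemma}

\begin{proof}
Use the costs $\sqrt{u(v)}$, and keep separating components of weight $y>m$.
Such a step costs $O(\sqrt y)$, which we charge to the vertices of the component at the rate $O(y^{-1/2})$ per unit of weight.
The weights of the successive components containing $v$ decrease geometrically, so $v$ is charged $O(u(v)/\sqrt m)$ in total.
\end{proof}

\section{Gadgets in random planar graphs}\label{sec:gadgets}

A \emph{gadget} is a planar graph $K$ with an ordered list of one or two distinguished vertices, its \emph{poles}.
If there are two poles, they are non-adjacent, and $K$ stays planar when they are joined by an edge.
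The other vertices form the \emph{interior}, and we require that each component of the interior has a neighbour among the poles.
Such a component, together with the poles adjacent to it, is a \emph{piece} of $K$.

The \emph{sites} of a graph $G$ are its vertices if $K$ has one pole, and its oriented edges if $K$ has two.
We write $G\oplus_xK$ for the graph obtained by identifying the poles of a new copy of $K$ with the site $x$.
It is planar if and only if $G$ is.
For an $L$-stable $f$, deleting the interior gives
\begin{equation}\label{eq:bounded}
|f(G\oplus_xK)-f(G)|\le L|K|^2.
\end{equation}

Copies of a gadget in $R_n$ can overlap or be nested, and their numbers are tied together by the fixed order $n$.
We remove both obstacles by colouring the vertices and fixing only the size of one colour class.
Let $\Gamma_N$ be a random planar graph on $\{1,\dots,N+m\}$, where $m\ge0$ is not fixed and each graph has probability proportional to $(\rho/2)^m/m!$.
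The first $N$ vertices are \emph{red} and the others are \emph{blue}.

Given $|\Gamma_N|=n$, the graph is distributed as $R_n$.
Given its isomorphism type, the red vertices form a uniform $N$-subset.
By (P1), the probability of a value $m$ is, up to bounded factors, proportional to $(N+m)^{-7/2}\binom{N+m}{m}2^{-m}$.
Hence the law of $m$ has a uniformly bounded density with respect to the law of a sum of $N+1$ independent geometric variables of mean $1$.
In particular,
\begin{equation}\label{eq:order}
|\Gamma_N|/N\to2\qquad\text{in }L^2.
\end{equation}

Fix a gadget $K$.
A component of the blue subgraph is \emph{removable} if its neighbourhood is one red vertex or two adjacent red vertices, and it is attached to them as the interior of a piece of $K$ is attached to its poles, in either order.
Deleting all removable components and forgetting the blue labels gives the \emph{base} $H$.
A \emph{slot} of $H$ is a red vertex, or an edge with two red ends, together with a way of attaching a piece there, up to isomorphisms that fix the poles.
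Let $\omega_i$ be the number of removable components in the slot $i$.

\begin{lemma}\label{lem:poisson}
Given $H$, the variables $\omega_i$ are independent and Poisson. Their means belong to a finite set of positive numbers that depends only on $K$.
\end{lemma}

\begin{proof}
Attaching pieces with blue interior at slots preserves planarity, and changes neither the red subgraph nor the other blue components.
Thus the graphs with base $H$, without their blue labels, correspond bijectively to the vectors $\omega$ of non-negative integers.
Such a graph $G$ with $m$ blue vertices has probability proportional to $(\rho/2)^m/\mathrm{aut}(G)$, where we count automorphisms that fix every red vertex.
Suppose that the piece of slot $i$ has $k_i$ interior vertices and $a_i$ automorphisms fixing its poles.
Then $\mathrm{aut}(G)=\mathrm{aut}(H)\prod_i\omega_i!\,a_i^{\omega_i}$.
The claim follows, with means $(\rho/2)^{k_i}/a_i$.
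\end{proof}

\section{Asymptotic analysis. A criterion for differentiability}\label{sec:analysis}

For $d\in\mathbb N\cup\{\infty\}$, let $\chi_d(G,x)$ be the indicator that the vertices of the site $x$ have degree at most $d$ in $G$.
The main estimate says that a stable parameter which is small per vertex cannot, on average, feel the addition of one gadget.

\begin{proposition}\label{prop:main}
Let $f_N$ be $L$-stable parameters with $|f_N(G)|\le\varepsilon_N|G|$ for all planar $G$, where $L$ is fixed and $\varepsilon_N\to0$.
Then for every gadget $K$ and every $d\in\mathbb N\cup\{\infty\}$,
\begin{equation}\label{eq:main}
\E\sum_{x}\chi_d(\Gamma_N,x)\big(f_N(\Gamma_N\oplus_xK)-f_N(\Gamma_N)\big)=o(N),
\end{equation}
where $x$ runs over the sites of $\Gamma_N$.
\end{proposition}

\begin{proof}
Given the uncoloured graph, all sites have the same probability of being entirely red.
By~\eqref{eq:order} this probability tends in $L^2$ to $1/2$ or $1/4$, according to the number of poles.
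The sum in~\eqref{eq:main} is $O(|\Gamma_N|)$ by~\eqref{eq:bounded}.
It therefore suffices to prove~\eqref{eq:main} for the sum over red sites.

Write $f=f_N$ and $\Gamma=\Gamma_N$.
We condition on the base $H$, and $C$ denotes constants that depend only on $K$ and $L$.
Put
\[
u(v)=(1+\deg_Hv)^4,\qquad u(\Lambda)=\sum_{v\in\Lambda}u(v),\qquad W=u(V(H)).
\]

\emph{Step 1: the influence of a region.}
Let $\Lambda$ be a connected set of vertices of $H$.
Let $\partial\Lambda$ be the set of its neighbours in $V(H)\setminus\Lambda$, and put $b(\Lambda)=\sum_{v\in\partial\Lambda}(1+\deg_Hv)$.
Let $\omega_\Lambda$ consist of the variables of the slots with all poles in $\Lambda$, and define
\[
D_\Lambda=\E[f(\Gamma)\mid\omega_\Lambda]-\E f(\Gamma).
\]
This is a function of at most $Cu(\Lambda)$ independent Poisson variables, and it is $C$-Lipschitz in each of them.
The Efron--Stein inequality and the triangle inequality give
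\begin{equation}\label{eq:moments}
\|D_\Lambda\|_2^2\le Cu(\Lambda),\qquad\|D_\Lambda\|_3\le Cu(\Lambda).
\end{equation}

Let $\Gamma_\Lambda$ be the component of $\Gamma-\partial\Lambda$ that contains $\Lambda$.
It consists of $\Lambda$ and the removable components with a pole in $\Lambda$, so $\|f(\Gamma_\Lambda)\|_2\le C\varepsilon_Nu(\Lambda)$.
The other components of $\Gamma-\partial\Lambda$ do not depend on $\omega_\Lambda$.
Moreover,
\[
|f(\Gamma)-f(\Gamma-\partial\Lambda)|\le L\sum_{v\in\partial\Lambda}(1+\deg_\Gamma v),
\]
and the right-hand side is independent of $\omega_\Lambda$ and has mean at most $Cb(\Lambda)$.
By additivity of $f$, there is a constant $C_1=C_1(K,L)$ such that
\begin{equation}\label{eq:split}
D_\Lambda=D'_\Lambda+D''_\Lambda,\qquad|D'_\Lambda|\le C_1b(\Lambda),\qquad\|D''_\Lambda\|_2\le C_1\varepsilon_Nu(\Lambda).
\end{equation}

\emph{Step 2: nested partitions.}
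Fix $m_0\ge1$ and $\delta\in(0,1)$.
Let $8\theta$ be the probability that a standard normal variable exceeds $C_1\delta^{-2}+1$, and put $\ell=\lceil1/(\theta\delta)\rceil$.
Choose $m_1,\dots,m_\ell$ successively, with $m_{j+1}\ge4m_j$ and $m_{j+1}$ sufficiently large in terms of $m_j$ and $\delta$, as required in Step~3.
From now on $N$ is large in terms of these constants.
None of these choices depends on $H$.

Apply Lemma~\ref{lem:sep} with each $m_j$, and let $S_j$ be the union of the separators obtained for $m_j,\dots,m_\ell$.
Let $\cP_j$ be the set of components of $H-S_j$.
Each member of $\cP_j$ has weight at most $m_j$ and, for $j<\ell$, lies in a member of $\cP_{j+1}$.
A vertex $v\in S_j$ is adjacent to at most $\deg_Hv$ members of $\cP_j$, so
\begin{equation}\label{eq:boundary}
\sum_{\Lambda\in\cP_j}b(\Lambda)\le\sum_{v\in S_j}\sqrt{u(v)}\le\frac{CW}{\sqrt{m_j}}.
\end{equation}

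\emph{Step 3: the variance increment.}
Put $V_j=\sum_{\Lambda\in\cP_j}\|D_\Lambda\|_2^2$.
We claim that
\begin{equation}\label{eq:V0}
V_0\le C\delta W.
\end{equation}
Fix $j<\ell$ and $\Lambda\in\cP_{j+1}$, and write $m=m_{j+1}$.
Let $Y$ be the sum of the $D_{\Lambda'}$ over the sets $\Lambda'\in\cP_j$ contained in $\Lambda$, and let $\tau=\|Y\|_2$.
The summands are independent and centred, and $\E[D_\Lambda\mid\omega_{\Lambda'}]=D_{\Lambda'}$.
Hence
\begin{equation}\label{eq:pyth}
\|D_\Lambda\|_2^2=\tau^2+\|D_\Lambda-Y\|_2^2.
\end{equation}
There are three cases.
\begin{itemize}
\item If $b(\Lambda)\ge\sqrt m/\delta$, then~\eqref{eq:moments} gives $\tau^2\le Cm\le C\delta\sqrt m\,b(\Lambda)$.
\item If $\tau\le\delta\sqrt m$, then $\tau^2\le\delta\sqrt m\,\|D_\Lambda\|_2\le C\delta(\sqrt m\,b(\Lambda)+u(\Lambda))$, by~\eqref{eq:split} and $\varepsilon_N\sqrt m\le1$.
\item Otherwise $|D'_\Lambda|\le C_1\delta^{-2}\tau$. By~\eqref{eq:moments} and the Berry--Esseen theorem, the distribution function of $Y/\tau$ differs from the standard normal one by at most
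\[
Cm_j^2\,m/\tau^3\le Cm_j^2\,\delta^{-3}m^{-1/2}.
\]
We chose $m$ so large that this is at most $4\theta$. Then $Y-D'_\Lambda\ge\tau$ with probability at least $4\theta$, so $\|Y-D'_\Lambda\|_2\ge2\sqrt\theta\,\tau$. For large $N$ we also have $\|D''_\Lambda\|_2\le C_1\varepsilon_Nm\le\sqrt\theta\,\delta\sqrt m\le\sqrt\theta\,\tau$. Therefore $\tau^2\le\theta^{-1}\|D_\Lambda-Y\|_2^2$.
\end{itemize}
Summing over $\Lambda$ and using~\eqref{eq:boundary} and~\eqref{eq:pyth}, we obtain
\[
V_j\le C\delta W+\theta^{-1}(V_{j+1}-V_j).
\]
We also have $V_0\le\dots\le V_\ell\le CW$, by~\eqref{eq:pyth} and~\eqref{eq:moments}.
Averaging over $j<\ell$ proves~\eqref{eq:V0}.

\emph{Step 4: conclusion.}
Call a red site \emph{inner} if its vertices and all their neighbours in $H$ avoid $S_0$.
These vertices then lie in a single $\Lambda\in\cP_0$.
For an inner site $x$, the indicator $\chi_d(\Gamma,x)$ is a function of $\omega_\Lambda$, and attaching $K$ at $x$ adds to $\omega_\Lambda$ a fixed vector $\kappa$ with $\sum_i\kappa_i\le|K|$.
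The contribution of $x$ to~\eqref{eq:main} is therefore
\[
\E\big[\chi_d(\Gamma,x)\big(D_\Lambda(\omega_\Lambda+\kappa)-D_\Lambda(\omega_\Lambda)\big)\big].
\]
With respect to the law of $\omega_\Lambda$, the law of $\omega_\Lambda+\kappa$ has density $\prod_i\omega_i(\omega_i-1)\cdots(\omega_i-\kappa_i+1)/(\E\omega_i)^{\kappa_i}$, whose $L^2$ norm is at most $C$.
So the contribution has absolute value at most $C\|D_\Lambda\|_2$.
The set $\Lambda$ contains at most $u(\Lambda)\le\sqrt{m_0u(\Lambda)}$ sites.
By the Cauchy--Schwarz inequality and~\eqref{eq:V0}, the inner sites contribute at most $C\sqrt{m_0WV_0}\le CW\sqrt{m_0\delta}$.

Every other red site meets the set $T$ of vertices within distance one of $S_0$, and $|T|\le CW/\sqrt{m_0}$ by~\eqref{eq:boundary}.
The number of these sites is at most
\[
2\sum_{v\in T}(1+\deg_Hv)\le2\sqrt{|T|W}\le CWm_0^{-1/4},
\]
and each contributes at most $C$.

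Finally we average over $H$.
Lemma~\ref{lem:deg} and~\eqref{eq:order} give $\E W=O(N)$.
Thus the expected sum over red sites is $O\big(N(\sqrt{m_0\delta}+m_0^{-1/4})\big)$ for large $N$, with an implied constant independent of $m_0$ and $\delta$.
Let $\delta\to0$ and then $m_0\to\infty$.
\end{proof}

Now fix a regular model $F$ and a point $t_0$.
The convex functions $\E F(\Gamma_N,t)/(2N)$ converge to $P(t)$, so their derivatives converge wherever $P$ is differentiable.
By a diagonal argument there is a sequence $\varepsilon_N\to0^+$ such that
\begin{equation}\label{eq:onesided}
\frac1{2N}\,\E\,\partial_tF(\Gamma_N,t_0\pm\varepsilon_N)\longrightarrow P'(t_0\pm),
\end{equation}
the one-sided derivatives.
Call a function $\phi(G,x,t)$ of a planar graph, a site and $t$ \emph{inert} if
\[
\E\sum_x\big(\phi(\Gamma_N,x,t_0+\varepsilon_N)-\phi(\Gamma_N,x,t_0-\varepsilon_N)\big)=o(N).
\]
We only consider functions that are bounded uniformly in $G$, $x$ and $t$ near $t_0$.
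The inert ones form a vector space.
It contains the continuous functions of $t$ alone, and it is closed under multiplication by them and under uniform limits.

\begin{corollary}\label{cor:crit}
For every gadget $K$ and every $d\in\mathbb N\cup\{\infty\}$, the function
\[
\chi_d(G,x)\big(F(G\oplus_xK,t)-F(G,t)\big)
\]
is inert.
If $\partial_tF(G,t)=\sum_x\phi(G,x,t)$ with $\phi$ inert, then $P$ is differentiable at $t_0$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:main} to $f_N=F(\cdot,t_0+\varepsilon_N)-F(\cdot,t_0-\varepsilon_N)$, which is $O(\varepsilon_N|G|)$.
The second statement follows from~\eqref{eq:onesided}.
\end{proof}

\section{Applications}\label{sec:appl}

In the first two subsections we write $\lambda=e^t$ and fix $t_0\in\R$.
The gadgets are trees $T$ with a root $y$, joined by a bridge $xy$ to a vertex $x$ of $G$.
We denote the resulting graph by $G+T$.
The \emph{spider} $T_k$ consists of $k$ paths of length two that start at $y$.

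\subsection{Maximal independent sets}\label{sub:mis}

Let $Z(G)=\sum_{J\in I(G)}\lambda^{|J|}$ and $F=\log Z$.
We first check that this model is regular.
Every $J'\in I(G-v)$ is maximal in $G$, or becomes so when $v$ is added, so $Z(G-v)\le e^{|t|}Z(G)$.
Conversely, let $J\in I(G)$.
If $v\notin J$, then $J\in I(G-v)$.
If $v\in J$, then $J\setminus\{v\}$ extends to some $J'\in I(G-v)$ by adding neighbours of $v$, and $J'$ determines $J$.
Hence $Z(G)\le(1+e^{|t|(1+\deg v)})Z(G-v)$.

\begin{lemma}\label{lem:mis}
The pressure of maximal independent sets is differentiable at $t_0$.
\end{lemma}

\begin{proof}
Let $p=\mathbb P_{G,t}(x\in J)$.
Let $qZ(G)$ be the total weight of the sets in $I(G-x)$ that contain no neighbour of $x$, so that $0\le q\le1/\lambda$.
Define $p'$ and $q'$ in the same way for the root $y$ of $T$.
A maximal independent set of $G+T$ contains $x$, contains $y$, or contains neither, and so
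\[
\frac{Z(G+T)}{Z(G)Z(T)}=p(1-p'+q')+(1-p+q)p'+(1-p)(1-p')=1+p'(q-p)+q'p.
\]
By Corollary~\ref{cor:crit} with $d=\infty$, the function $\frac1{p'}\log(1+p'(q-p)+q'p)$ is inert.

For the spider $T_k$ we have $p'=\lambda/(\lambda+2^k-1)$ and $q'=p'/\lambda$.
Letting $k\to\infty$ shows that $q-p+p/\lambda$ is inert.
For $T_k$ with one extra leaf at $y$ we have $p'=1/(1+2^k)$ and $q'=0$, so $q-p$ is inert.
Hence $p$ is inert.
Since $\partial_tF=\sum_xp$, Corollary~\ref{cor:crit} completes the proof.
\end{proof}

\subsection{Maximal matchings}

Now let $Z(G)=\sum_M\lambda^{|M|}$, summed over the maximal matchings of $G$, and $F=\log Z$.
A maximal matching of $G-v$ extends to one of $G$ by adding at most one edge, so $Z(G-v)\le e^{|t|}Z(G)$.
A maximal matching $M$ of $G$ that misses $v$ is maximal in $G-v$.
If $uv\in M$, then $M\setminus\{uv\}$ extends to a maximal matching $M'$ of $G-v$ by adding at most one edge at $u$, and $(M',u)$ determines $M$.
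Hence $Z(G)\le(1+e^{|t|}\deg v)Z(G-v)$, and the model is regular.

\begin{lemma}\label{lem:mm}
The pressure of maximal matchings is differentiable at $t_0$.
\end{lemma}

\begin{proof}
Let $p$ be the probability that $x$ is unmatched, and let $q=Z(G-x)/Z(G)$.
Define $p'$ and $q'$ in the same way for $y$ in $T$.
Distinguishing whether the bridge is in the matching gives
\[
\frac{Z(G+T)}{Z(G)Z(T)}=1-pp'+\lambda qq'.
\]
So $\frac1{q'}\log(1-pp'+\lambda qq')$ is inert.
For the star with centre $y$ and $k$ leaves we have $p'=0$ and $q'=1/(k\lambda)$, so $q$ is inert.
For the spider $T_k$ we have $p'=q'=1/(k+1)$, so $\lambda q-p$ is inert.
Hence $p$ is inert, and $\partial_tF=\sum_x(1-p)/2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:size} and~\ref{thm:profile}}

We treat both models together, with $X$ the size of the configuration.
Let $T$ be a path $y_1y_2z_1\cdots z_6$ rooted at $y_1$, with an extra leaf $y_i'$ at each $y_i$.
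By (P2) and (P4), w.h.p.\ the largest component of $R_n$ contains at least $cn$ pendant copies of $T$.
These are disjoint and pairwise non-adjacent.
Fix such a graph, and let $t$ range over a compact interval.

A maximal independent set always contains $y_1$ or $y_1'$, and a maximal matching always covers $y_1$.
In the first model, condition on the configuration outside the copies and on the vertices $y_1,y_1'$ of each copy.
In the second, condition on all edges that do not lie inside a copy.
In both cases the configurations in the copies become independent.

Call a copy \emph{free} if $y_2'\in J$, respectively if $y_2y_2'\in M$.
The conditional probability of this event is bounded away from zero.
In a free copy the configuration on $z_1\cdots z_6$ is an arbitrary maximal independent set, respectively maximal matching, of this path.
Its size is $2$ or $3$, and both values occur.
Reveal which copies are free, and everything apart from their paths.
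Then
\begin{equation}\label{eq:bin}
X=X_0+\mathrm{Bin}(m,\vartheta),
\end{equation}
where $X_0$ and the number $m$ of free copies are known, and $\vartheta=\vartheta(t)\in(0,1)$.
For some $c'>0$ we have $m\ge c'n$ with probability $1-o(1)$.

It follows that $\partial_t^2F=\mathrm{Var}\,X\ge c''n$, so $P$ is strictly convex.
By Lemmas~\ref{lem:mis} and~\ref{lem:mm} it is also differentiable everywhere.
Hence $P'$ is an increasing homeomorphism from $\R$ onto an interval $(\mu_-,\mu_+)$.
There are at most $8^n$ configurations, so
\[
t\max X\le F(R_n,t)\le t\max X+n\log8\qquad(t>0).
\]
Letting $n\to\infty$ and then $t\to\infty$ gives $\max X/n\to\mu_+$.
In the same way $\min X/n\to\mu_-$.

For $z=P'(t)$ put $s(z)=P(t)-tz=\min_r(P(r)-rz)$.
This function is concave with $s'(z)=-t$, so it is strictly concave.
Let $k_n/n\to z$ and let $\delta>0$ be small.
By~\eqref{eq:conc} and Chebyshev's inequality in~\eqref{eq:bin}, w.h.p.\ the graph $R_n$ has the following property: with $\mathbb P_{R_n,t}$-probability at least $1/2$, we have $m\ge c'n$ and $|X_0+\vartheta m-k_n|\le\delta n$.
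Stirling's formula then gives
\[
\mathbb P_{R_n,t}(X=k_n)\ge\exp\big(-O(\delta^2n+\log n)\big).
\]
The number of configurations of size $k_n$ equals $e^{F(R_n,t)-tk_n}\,\mathbb P_{R_n,t}(X=k_n)$.
Since $\delta$ is arbitrary, its logarithm divided by $n$ tends to $s(z)$ in probability.
In particular $s\ge0$, and strict concavity gives $s>0$.
This proves Theorem~\ref{thm:profile}, with $\mu=P'(0)$.
Theorem~\ref{thm:size} is~\eqref{eq:conc} at $t=0$, with $\alpha=e^{P(0)}=e^{s(\mu)}$.\qed

\subsection{Spin systems}

Fix a spin system $(A,w)$.
The ratio $Z_{A,w}(G)/Z_{A,w}(G-v)$ lies between $(\min A)^{\deg v}\sum_aw(a)$ and $(\max A)^{\deg v}\sum_aw(a)$, so $\log Z_{A,w}$ is stable.

The \emph{signature} $Z_K$ of a gadget $K$ is its partition function with prescribed spins at the poles and with the vertex weights of the poles omitted.
It is a positive vector or matrix.
Let $\cV\subseteq\R^Q$ be spanned by the constants and the $\log Z_K$ for gadgets with one pole.
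Let $\cE\subseteq\R^{Q\times Q}$ be spanned by the constants and the $\log Z_K$ for gadgets with two poles.
We first show that $P$ is differentiable along these spaces, and then study how large they are.

\subsubsection{Directions detected by gadgets}

\begin{lemma}\label{lem:dirichlet}
Let $\Phi$ be a finite sum of functions of the form
\[
r\longmapsto\int\log\Big(\sum_i\nu_ie^{r\xi_i}\Big)\,d\kappa(\nu),
\]
where $\xi$ is a finite real vector and $\kappa$ is a finite signed measure on a compact set of strictly positive vectors.
If $\Phi$ vanishes at all positive integers, then it vanishes on $\R$.
\end{lemma}

\begin{proof}
In each sum, factor out the terms with the largest $\xi_i$ and expand the logarithm.
By compactness, for all large $r$ we get an absolutely convergent expansion $\Phi(r)=c\,r+\sum_{j\ge0}c_je^{-\gamma_jr}$.
The exponents lie in a finitely generated additive subsemigroup of $[0,\infty)$, so they can be listed as $0=\gamma_0<\gamma_1<\cdots$.
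The first non-zero term would dominate at large integers.
Thus all coefficients vanish, and $\Phi(r)=0$ for large $r$.
As $\Phi$ is real analytic on $\R$, it is identically zero.
\end{proof}

\begin{proposition}\label{prop:directions}
Let $M\in\cE$ be symmetric and let $\varphi\in\cV$.
As a function of $(\log A,\log w)$, the pressure has a two-sided derivative at the given system in the direction $(M,\varphi)$.
\end{proposition}

\begin{proof}
The directions in which a convex function has a two-sided derivative at a point form a linear subspace, and $P$ is affine in the constant directions.
So let $\xi=\log Z_K$ for one gadget $K$.
It suffices to treat the direction $(0,\xi)$ if $K$ has one pole, and $(\xi+\xi^{\mathsf T},0)$ if it has two.
Moving by $t$ in this direction gives a regular model with $X(\sigma)=\sum_x\xi(\sigma_x)$, where $\sigma_x$ is the spin or the ordered pair of spins at the site $x$.
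We take $t_0=0$.

Let $\nu_{x,t}$ be the law of $\sigma_x$ under $\mathbb P_{G,t}$, and write $\nu(h)$ for the mean of $h$ under $\nu$.
Let $K^k$ consist of $k$ copies of $K$ with common poles.
The signature depends smoothly on $t$, so
\[
F(G\oplus_xK^k,t)-F(G,t)=\log\nu_{x,t}(e^{k\xi})+O(k|t|)
\]
uniformly in $G$ and $x$.
By Corollary~\ref{cor:crit}, $\chi_d\log\nu_{x,t}(e^{k\xi})$ is inert for every $k\ge1$.

Fix $d<\infty$.
If $\chi_d(G,x)=1$ and $|t|\le1$, then every value of $\sigma_x$ has conditional probability bounded below, given the other spins.
Hence $\nu_{x,t}$ lies in a fixed compact set $\Delta_d$ of strictly positive probability vectors.
Suppose that a finite signed measure on $\Delta_d$ annihilates $\nu\mapsto\log\nu(e^{k\xi})$ for all integers $k\ge1$.
By Lemma~\ref{lem:dirichlet} it does so for all real $k$, and differentiating at $k=0$ shows that it annihilates $\nu\mapsto\nu(\xi)$.
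By the Hahn--Banach and Riesz theorems, $\nu(\xi)$ is a uniform limit on $\Delta_d$ of linear combinations of the functions $\log\nu(e^{k\xi})$, $k\ge1$.

Therefore $\chi_d\,\nu_{x,t}(\xi)$ is inert.
By Lemma~\ref{lem:deg}, the expected number of sites of $\Gamma_N$ with $\chi_d=0$ is $O(N/d)$, so $\nu_{x,t}(\xi)$ is inert as well.
Since $\partial_tF=\sum_x\nu_{x,t}(\xi)$, Corollary~\ref{cor:crit} applies.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:heat}}

The space $\cE$ is closed under transposition, and it contains $(a,b)\mapsto\varphi(a)$ for every $\varphi\in\cV$.
Composition in series corresponds to the product
\[
(B\star B')(a,c)=\sum_bB(a,b)\,w(b)\,B'(b,c).
\]

\begin{lemma}\label{lem:closure}
Let $M,M'\in\cE$.
Then $\log(e^M\star e^{M'})$ and $\log(A\star e^M)$ belong to $\cE$, and the function $a\mapsto\log\sum_be^{M(a,b)}w(b)$ belongs to $\cV$.
\end{lemma}

\begin{proof}
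Let $\mathcal S$ be the set of matrices $\log Z_K+c$, with $K$ a gadget with two poles and $c\in\R$.
It contains $0$, spans $\cE$, and is closed under addition by parallel composition.
For $M,M'\in\mathcal S$ the three statements hold.
They correspond to composing two gadgets in series, composing an edge and a gadget in series, and turning the second pole into an interior vertex.
A component that contains no pole only contributes a constant factor.

Let $\Psi$ be one of the three maps, viewed on $\cE\times\cE$ and followed by a linear functional that vanishes on the claimed target space.
Then $\Psi$ is real analytic and vanishes on $\mathcal S\times\mathcal S$.
By Lemma~\ref{lem:dirichlet}, applied with point masses, it vanishes on the line through each element of $\mathcal S\times\mathcal S$.
Choose a basis of $\cE\times\cE$ in $\mathcal S\times\mathcal S$.
The rays through its positive integer combinations are dense in an open cone, so $\Psi=0$.
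\end{proof}

Our graphs are simple, so a single edge is not a gadget.
The next lemma recovers it from longer paths.
It is a multiplicative counterpart of the connectors of Lov\'asz and Szegedy~\cite{LS}.

Write $a\sim b$ if the rows $a$ and $b$ of $A$ are proportional, and let $B=A\star A\star A\star A$ be the signature of a path of length four.
The matrix $A\star A$ has the same kernel as $A$, and $B$ is the Gram matrix of its rows for the inner product with weights $w$.
Hence
\begin{equation}\label{eq:CS}
B(a,b)^2\le B(a,a)B(b,b),\qquad\text{with equality if and only if }a\sim b.
\end{equation}

\begin{lemma}\label{lem:edge}
We have $\log A\in\cE$. If \emph{(H1)} holds, then also $\log w\in\cV$.
\end{lemma}

\begin{proof}
Put $\eta(a)=B(a,a)^{1/2}$ and $R(a,b)=B(a,b)/(\eta(a)\eta(b))$.
The diagonal of $B$ is the signature of a $4$-cycle with one pole, so $\log\eta\in\cV$ and $\log R\in\cE$.
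By~\eqref{eq:CS}, the entrywise powers $R^k$ converge to the indicator of $\sim$.
If $b\sim c$, then $A(\cdot,b)/\eta(b)=A(\cdot,c)/\eta(c)$.
Therefore
\[
(A\star R^k)(a,c)\longrightarrow A(a,c)\,h(c),\qquad\text{where }h(c)=\lim_{k\to\infty}\sum_bR(c,b)^k\,\frac{\eta(b)}{\eta(c)}\,w(b).
\]
The spaces $\cE$ and $\cV$ are closed.
By Lemma~\ref{lem:closure}, the matrix $\log(A(a,c)h(c))$ belongs to $\cE$ and $\log h$ belongs to $\cV$.
Hence $\log A\in\cE$.
Under (H1) we have $h=w$.
\end{proof}

To prove Theorem~\ref{thm:heat}, fix $\beta>0$.
Lemma~\ref{lem:edge} and Proposition~\ref{prop:directions}, applied to $(A^\beta,w)$, give a two-sided derivative in the direction $(\log A,0)$.
If $A$ satisfies (H1), then so does $A^\beta$, and the same results applied to $(A^\beta,w^\beta)$ give one in the direction $(\log A,\log w)$.
A differentiable convex function of $\beta$ is continuously differentiable.\qed

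\subsubsection{Proof of Theorem~\ref{thm:coex}}

By Proposition~\ref{prop:directions}, convexity and~\eqref{eq:conc}, it suffices to prove the following.

\begin{lemma}\label{lem:full}
Under \emph{(H1)--(H3)} we have $\cE=\R^{Q\times Q}$ and $\cV=\R^Q$.
\end{lemma}

\begin{proof}
We may assume that $|Q|\ge2$.
Since $\log w\in\cV$, Lemma~\ref{lem:closure} shows that for all $M,M'\in\cE$ and $\varphi\in\cV$,
\begin{align}
a&\longmapsto\log\sum_be^{M(a,b)+\varphi(b)}&&\text{belongs to }\cV,\label{eq:V}\\
(a,c)&\longmapsto\log\sum_be^{M(a,b)+\varphi(b)+M'(b,c)}&&\text{belongs to }\cE.\label{eq:E}
\end{align}
Write $\E_\varphi$ and $\mathrm{Cov}_\varphi$ for the mean and covariance under the law on $Q$ proportional to $e^\varphi$.
We will use the following fact several times.
A linear space of functions that separates the points of a finite set contains an injective function $\varphi$, and the functions $e^{r\varphi}$, $r\in\R$, then span all functions on that set.
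By (H2), this applies to $\cV$.
Let $\varphi_0\in\cV$ be injective.

\emph{Step 1: rows and columns.}
Replace $M$ by $rM$ in~\eqref{eq:V} and differentiate at $r=0$.
This gives $\sum_be^{\varphi(b)}M(\cdot,b)\in\cV$.
The vectors $e^\varphi$ span $\R^Q$, so every column of every $M\in\cE$ lies in $\cV$.
By transposition, so does every row.

\emph{Step 2: a first factor.}
Let $b_0$ and $b_1$ be the spins with the largest and second largest value of $\varphi_0$.
Put $\nabla M(a)=M(a,b_1)-M(a,b_0)$ and $U_1=\{\nabla M:M\in\cE\}$.
Let $\pi_1:Q\to Q_1$ be the quotient map that identifies the spins not separated by $U_1$.
By~\eqref{eq:CS} and (H1), $\nabla\log B$ separates $b_0$ from $b_1$, so $|Q_1|\ge2$.

Take $\varphi=r\varphi_0$ in~\eqref{eq:E}.
Subtract $r\varphi_0(b_0)+M(a,b_0)+M'(b_0,c)$, which lies in $\cE$ by Step~1.
Multiply by $e^{r(\varphi_0(b_0)-\varphi_0(b_1))}$ and let $r\to\infty$.
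We find that
\[
(a,c)\longmapsto\exp\big(\nabla M(a)\big)\exp\big(\nabla(M'^{\mathsf T})(c)\big)
\]
belongs to $\cE$.
The exponentials of the members of $U_1$ span the functions of $\pi_1$.
Hence $\cE$ contains every function of $(\pi_1(a),\pi_1(c))$.

\emph{Step 3: a complementary factor.}
Let $h$ and $h'$ be functions of $\pi_1$, with $h'(b_1)-h'(b_0)=1$.
In~\eqref{eq:E}, replace $M$ by $rM$ and $M'(b,c)$ by $r'h(b)h'(c)$, and take the mixed derivative at $r=r'=0$.
This shows that $(a,c)\mapsto\mathrm{Cov}_\varphi(M(a,\cdot),h)\,h'(c)$ belongs to $\cE$.
Applying $\nabla$, we see that $\mathrm{Cov}_\varphi(M(a,\cdot),h)$ depends on $a$ only through $\pi_1(a)$.
Let
\[
U_2=\mathrm{span}\{M(a,\cdot)-M(a',\cdot):M\in\cE,\ \pi_1(a)=\pi_1(a')\}\subseteq\cV,
\]
and let $\pi_2:Q\to Q_2$ identify the spins not separated by $U_2$.

We have shown that $\mathrm{Cov}_\varphi(\psi,h)=0$ for all $\psi\in U_2$, all $\varphi\in\cV$ and all functions $h$ of $\pi_1$.
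Therefore $\E_{\varphi+r\psi}[h]$ is constant in $r$, which gives $\E_\varphi[he^\psi]=\E_\varphi[h]\,\E_\varphi[e^\psi]$.
The $e^\psi$ span the functions of $\pi_2$.
So $\pi_1$ and $\pi_2$ are independent under the law proportional to $e^\varphi$, for every $\varphi\in\cV$.

In particular, $(\pi_1,\pi_2):Q\to Q_1\times Q_2$ is surjective.
It is also injective: if $a\ne a'$ and $\pi_1(a)=\pi_1(a')$, then $\log B(a,\cdot)-\log B(a',\cdot)\in U_2$ separates $a$ from $a'$, by~\eqref{eq:CS}.
Identify $Q$ with $Q_1\times Q_2$.
By independence, every $\varphi\in\cV$ has the form $\varphi_1(a_1)+\varphi_2(a_2)$.

\emph{Step 4: factorisation.}
By Steps~1 and~3, every $M\in\cE$ can be written as
\[
M(a,b)=M_{11}(a_1,b_1)+M_{12}(a_1,b_2)+M_{21}(a_2,b_1)+M_{22}(a_2,b_2).
\]
If $a_1=a_1'$, then $M(a,b)-M(a',b)$ depends on $b$ only through $b_2$, by the definition of $\pi_2$.
So $M_{21}(a_2,b_1)-M_{21}(a_2',b_1)$ does not depend on $b_1$.
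Thus $M_{21}$ is the sum of a function of $a_2$ and a function of $b_1$, and it can be absorbed into $M_{11}$ and $M_{22}$.
The same argument for $M^{\mathsf T}$ removes $M_{12}$.

Apply this to $\log A\in\cE$ and symmetrise, and recall that $\log w\in\cV$.
We obtain $A=A_1\otimes A_2$ and $w=w_1\otimes w_2$ for two spin systems.
By (H3) we must have $|Q_2|=1$.
So $\pi_1$ is a bijection, and Steps~2 and~1 give the lemma.
\end{proof}

\section{Remarks and further research}\label{sec:remarks}

Theorems~\ref{thm:size} and~\ref{thm:profile} give a law of large numbers and large deviations for the quenched model on planar graphs.
They do not give numerical values of the constants or a central limit theorem for the size.
The annealed model on planar graphs, also proposed in~\cite{DRRR}, is not addressed here.

The argument of Subsection~\ref{sub:mis} applies to other models with hard constraints.
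For unrestricted independent sets, the bridge identity reads $Z(G+T)=Z(G)Z(T)(1-pp')$, and large stars show that $p$ is inert.
Hence the pressure of the hard-core model on $R_n$ is differentiable at every fugacity.

One expects a condition such as (H2) to be necessary in Theorem~\ref{thm:coex}, because the symmetric Ising model should be magnetised at low temperature.
We do not know whether (H3) is necessary.
In a product system the Gibbs measure and all signatures factorise, so gadgets do not detect the overlap between the two factors.
It would also be interesting to prove that $R_n$, together with a uniform maximal independent set, has a local limit.

\end{document}
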